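\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Me}{M_{\rm eff}}

\begin{document}

\title{Analytic Quasinormal Spectrum of Small de Sitter Black Holes with Primary Proca Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late-time signal of a small de Sitter black hole is usually approximated by the quasinormal modes of empty de Sitter space. We go beyond this approximation for the hairy black holes of generalized Proca theory. At fixed couplings and small black-hole mass, we prove that every scalar mode with damping rate below any given bound is a deformed vacuum mode, whatever its multipole number and oscillation frequency. We obtain the deformations in closed form, with error estimates, for all overtones, multipoles and field masses. The hair makes the spectrum non-analytic in the black-hole mass: it adds a term of power $5/3$ to massive monopole and dipole modes, and a term of power $1/2$ on the boundary of the parameter domain. We also find the shifted threshold between purely damped and oscillatory modes, and the spectral gap of a massless field through power $8/3$.
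\end{abstract}

\maketitle

\textbf{Introduction.}
A perturbed black hole (BH) with a cosmological horizon relaxes at a rate set by its least damped quasinormal mode (QNM). When the BH is much smaller than the de Sitter radius, the slowest modes are expected to be those of empty de Sitter space, slightly displaced. Any information that the late-time decay rate carries about the BH is then contained in these displacements.

In Einstein gravity this picture is well developed. The vacuum frequencies are known exactly~\cite{LO}. Hintz and Xie proved that Schwarzschild--de Sitter QNMs converge to them at fixed multipole number and bounded frequency. They also found numerically that the displacement is linear in the BH mass for a generic massive field and quadratic for a massless one~\cite{HX}. Hintz extended the convergence to Kerr--de Sitter BHs and to whole half-planes of frequencies~\cite{Hintz}. The gravitational de Sitter branch was computed in~\cite{KZ}, and analytic expansions based on the Heun form of the radial equation were developed in~\cite{Aminov,Furugori}.

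Less is known for the generalized Proca BHs of Charmousis, Fernandes and Hassaine, which carry primary hair and generate their own cosmological constant~\cite{CFH}. Malik expressed the spectrum of the de Sitter vacuum of this theory through its couplings and proposed it as an approximation for small BHs~\cite{Malik}. The BH spectra were then studied numerically~\cite{Skvortsova,Bolokhov}. The results for Einstein gravity do not cover these solutions. Their radial equation is not of Heun type, and the hair introduces a third length between the two horizon radii.

Our aim is to determine the low-lying scalar spectrum of the hairy BHs themselves. We compute the displacement of every vacuum mode, including the fractional powers of the mass produced by the third length. We also prove that no other mode competes with them, so that the formulas give the true spectral gap.

We first describe the small-BH geometry and set up the radial problem. We then expand the spectral determinant, read off the frequencies, and treat the massless dipole to higher order. After excluding additional modes, we collect the results in terms of the theory parameters.

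\textbf{Generalized Proca Black Holes and the Small-Mass Limit.}
The Lagrangian is $R+c_1G_{\mu\nu}W^\mu W^\nu+c_2(W^2)^2+c_3W^2\nabla_\mu W^\mu$. We take its static branch with constant $W^2=\lambda$~\cite{CFH} in the form used in~\cite{Malik,Skvortsova}:
\begin{equation}\label{metric}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2\dd\Omega_2^2,\qquad
f=1-\frac{2m}{r}+\frac{r^2}{2\alpha}\left(A-\sqrt{B+\frac{8\alpha C}{r^3}}\right).
\end{equation}
Here $\alpha=-c_1^3/c_3^2$, $\beta=c_1-8c_1^2c_2/(3c_3^2)$, and
\begin{equation}\label{params}
A=1-\frac{\beta\lambda}{2},\quad B=1-\beta\lambda\Bigl(1-\frac{c_1\lambda}{4}\Bigr),\quad m=M-Q,\quad C=Q+\frac{\lambda m}{2\beta},
\end{equation}
with integration constants $M$ and $Q$. Only the form \eqref{metric} enters the proofs. The de Sitter domain is $B\ge0$, $H^2\equiv(\sqrt B-A)/(2\alpha)>0$. In units $H=1$,
\begin{equation}
f=f_0+\delta f,\quad f_0=1-r^2,\quad \delta f=-\frac{2m}{r}-h,\quad
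h=\frac{r^2}{2\alpha}\left(\sqrt{B+\frac{8\alpha C}{r^3}}-\sqrt B\right).
\end{equation}

We fix the couplings and $\lambda$ and take the limit
\begin{equation}\label{limit}
m\to0^+,\qquad \alpha C\ge0,\qquad |C|\le Km,
\end{equation}
with any fixed $K$. The sign conditions lose no BHs when $(M,Q)$ is scaled to zero along a ray. For $\alpha C<0$ the square root turns imaginary before an event horizon is reached, and for $m\le0$ the function $f$ has no small zero. The constants implied by $O$, $\lesssim$ and $\asymp$ (bounds in both directions) never depend on $m$ or $C$.

In the sector $|\arg r|<\pi/6$ we have $\Re(\alpha C/r^3)\ge0$. Hence $h$ is analytic there and $|h|\lesssim(m|r|)^{1/2}$. If $B>0$, then also $|h|\lesssim m/|r|$. Cauchy's estimate gives the same bounds for $rh'$ and $r^2h''$ in smaller sectors. In particular,
\begin{equation}\label{df}
|\delta f|\lesssim\frac{m}{|r|}+\eta|r|^{1/2},\qquad
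\eta\equiv\begin{cases}m,&B>0,\\ \sqrt m,&B=0.\end{cases}
\end{equation}
Since $(rf)'=1-3r^2+O(\sqrt m)$, the only zeros of $f$ in $0<r\le2$ are $r_h=2m+O(m^2)$ and $r_c=1+O(\eta)$. We denote their surface gravities by $\kappa_h$ and $\kappa_c$.

For $B=0$ the hair term is $h=\sigma\sqrt r$, with $\sigma=\operatorname{sgn}(\alpha)\sqrt{2C/\alpha}$. For $B>0$ we put $q=C/\sqrt B$, $\rho=(8\alpha C/B)^{1/3}$ and $\Me=m+q$, so that
\begin{equation}
\delta f=-\frac{2\Me}{r}+g,\qquad
g=\frac{\sqrt B\,r^2}{2\alpha}\left(1+\frac{\rho^3}{2r^3}-\sqrt{1+\frac{\rho^3}{r^3}}\right).
\end{equation}
The part $q$ of the mass is thus spread over a radius $\rho=O(m^{1/3})$, analogous to a Vainshtein radius~\cite{Vainshtein}. We have $|g|\lesssim m^2/r^4$ for all $r>0$, and $g=q\rho^3/(2r^4)+O(m^3)$ away from the origin. The spectrum will depend on the moment
\begin{equation}\label{J}
J\equiv\int_0^\infty r^2g\,\dd r
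=-\frac{4q\rho^2}{3}\,\frac{\Gamma(-\frac53)\Gamma(\frac76)}{\Gamma(-\frac12)}
=\frac{\Gamma(\frac13)\Gamma(\frac16)}{10\sqrt\pi}\,q\rho^2=O(m^{5/3}).
\end{equation}
To evaluate it, set $y=\rho^3/r^3$ and use $\int_0^\infty y^{p-1}(\sqrt{1+y}-1-y/2)\,\dd y=\Gamma(p)\Gamma(-\frac12-p)/\Gamma(-\frac12)$, valid for $-2<p<-1$.

\textbf{Scalar Perturbations and Boundary Conditions.}
Let $(\Box-\mu^2)\Phi=0$ with $\mu\ge0$, and write $\Phi=e^{-\gamma t}Y_\ell\,R(r)$, where $\gamma=i\omega$. With $L=\ell(\ell+1)$,
\begin{equation}\label{radial}
(r^2fR')'=\left(\frac{\gamma^2r^2}{f}+L+\mu^2r^2\right)R .
\end{equation}
Let $x$ be the tortoise coordinate, $\dd x=\dd r/f$. The substitution $R=e^{\pm\gamma x}G$ gives
\begin{equation}\label{G}
(r^2fG')'\pm2\gamma r^2G'+(\pm2\gamma r-L-\mu^2r^2)G=0 .
\end{equation}
A solution is outgoing if $G$ is analytic at $r_c$ for the upper sign. It is ingoing if $G$ is analytic at $r_h$ for the lower sign. A QNM is a nonzero solution with both properties.

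For bounded $\gamma$ and small $m$ the ingoing solution $R_h$ is unique up to a factor. We normalize the outgoing Frobenius solution by
\begin{equation}
R_c=\frac{[2(r_c-r)]^{-\gamma/2\kappa_c}}{\Gamma(1-\gamma/\kappa_c)}\,[1+O(r_c-r)] .
\end{equation}
The gamma function cancels the poles of the Frobenius coefficients. At a fixed $r_0\in(0,1)$, the values $R_c$ and $R_c'$ are therefore analytic in $\gamma$, in $\mu^2$, and in small $\delta f$, measured in the supremum norm on a complex neighborhood of $[r_0,1]$. At positive integer $\gamma/\kappa_c$ the function $R_c$ either spans the outgoing solutions or vanishes identically, and in the latter case every solution is outgoing. In all cases the QNMs are the zeros of
\begin{equation}
D(\gamma)=r^2f\,(R_h'R_c-R_hR_c').
\end{equation}

In the vacuum, $R_h$ is replaced by the solution $R_0$ that is regular at the origin~\cite{LO,Malik}:
\begin{equation}
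R_0=r^\ell f_0^{-\gamma/2}\,{}_2F_1(a,b;c;r^2),\qquad
R_c=r^\ell f_0^{-\gamma/2}\,\frac{{}_2F_1(a,b;1-\gamma;f_0)}{\Gamma(1-\gamma)} .
\end{equation}
Here $a=(\ell+\Delta-\gamma)/2$, $b=(\ell+3-\Delta-\gamma)/2$, $c=\ell+\frac32$, and $\Delta$ is either of $\Delta_\pm=\frac32\pm\sqrt{\frac94-\mu^2}$. Evaluating the Wronskian as $r\to0$ gives
\begin{equation}\label{D0}
D_0=\frac{2\Gamma(c)}{\Gamma(a)\Gamma(b)} .
\end{equation}
Its zeros, $a=-n$ with $n=0,1,\dots$ and $\Delta=\Delta_\pm$, are the known vacuum modes. At these points Gauss's summation formula gives
\begin{equation}\label{vac}
\gamma_0=\Delta+\ell+2n,\qquad R_c=\mathcal C R_0,\qquad \mathcal C=\frac{(-1)^n(c)_n}{\Gamma(n+1-\gamma_0)},
\end{equation}
where $(c)_n$ is the rising factorial.

\textbf{Expansion of the Spectral Determinant.}
The perturbation $\delta f$ is not small near the BH, so we must first control $R_h$. In this section $\ell$ is fixed, and $\gamma$ and $\mu^2$ range over bounded complex sets.

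Put $u=rfR_h'/R_h$, $u_0=rf_0R_0'/R_0=\ell+O(r^2)$ and $d=u-u_0$. Equation \eqref{radial} gives
\begin{equation}\label{riccati}
rd'=-\left[1+\frac{2u_0+d}{f}\right]d+\frac{(u_0^2-\gamma^2r^2)\,\delta f}{ff_0}.
\end{equation}
For $\zeta=r/m$ in a fixed bounded neighborhood of $[2,N]$ we have $f=1-2/\zeta+O(m)$. Hence $R_h\propto P_\ell(\zeta-1)+O(m)$, where $P_\ell$ is the Legendre polynomial. At $r_1=Nm$ we therefore have $|d|\le1/10$ if $N$ is large and $m$ is small. For $\ell=0$ we even have $d(r_1)=O(m)$.

Fix $N$ large and $r_0$ small. On $[r_1,r_0]$, as long as $|d|\le1/5$, the bracket in \eqref{riccati} has real part at least $2\ell+\frac12$. The source is $O((\ell+r^2)|\delta f|)$. Integration with \eqref{df} yields
\begin{equation}
|d(r)|\le(r_1/r)^{2\ell+1/2}|d(r_1)|+O(m/r+\eta\sqrt r),
\end{equation}
where the last constant is independent of $N$. So $|d|$ stays below $1/5$, and $d=O(m/r+\eta\sqrt r)$ on the whole interval. Normalizing $R_h(r_0)=R_0(r_0)$ and integrating the logarithmic derivative, we obtain
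\begin{equation}\label{Rh}
R_h=R_0\,[1+O(m/r+\eta)],\qquad R_h'=R_0'+r^{\ell-1}O(m/r+\eta).
\end{equation}

Now let $w=r^2(fR_h'R_0-f_0R_0'R_h)=rd\,R_hR_0$. It obeys the exact identity
\begin{equation}\label{wprime}
w'=r^2\delta f\left(R_h'R_0'-\frac{\gamma^2R_hR_0}{ff_0}\right).
\end{equation}
The product $r^{\ell-1}R_0'$ is bounded for every $\ell$, including $\ell=0$. By \eqref{Rh}, replacing $R_h$ and $f$ by $R_0$ and $f_0$ therefore changes the right side by $O(\eta^2)$. Also $w(r_1)=O(m^2)$. It follows that
\begin{equation}\label{w}
w(r_0)=-\int_0^{r_0}\delta f\,\Omega\,\dd r+O(\eta^2),\qquad
\Omega\equiv r^2\left(\frac{\gamma^2R_0^2}{f_0^2}-R_0'^2\right)
=(\gamma^2\delta_{\ell0}-\delta_{\ell1})r^2+O(r^4).
\end{equation}
Extending the integral from $r_1$ down to $0$ has cost only $O(m^3)$.

At $r_0$ the determinant is $D=wR_c/R_0-\tilde w$, where $\tilde w$ is defined like $w$ with $R_c$ in place of $R_h$. Since $R_c$ is analytic in $\delta f$,
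\begin{equation}\label{D}
D=D_0+D_1+O(\eta^2),
\end{equation}
where $D_1=O(\eta)$ is linear in $\delta f$ and analytic in $\gamma$ and $\mu^2$.

To find $D_1$ at a vacuum mode, first choose $\Delta$ so that $\Re\gamma_0<-2$. The function $\tilde w$ satisfies \eqref{wprime} with $R_c$ in place of $R_h$. Its first-order part has derivative $-\mathcal C\,\delta f\,\Omega$ and vanishes at $r=1$. Combining this with \eqref{w} gives
\begin{equation}\label{D1}
D_1(\gamma_0)=-(-1)^n(c)_n\,\mathcal I,\qquad
\mathcal I=\frac{1}{\Gamma(n+1-\gamma_0)}\int_0^1\delta f\,\Omega\,\dd r .
\end{equation}
Because $D_1$ is analytic, physical values of $\Delta$ are reached by analytic continuation. Overlap integrals of this kind are standard in regular QNM perturbation theory~\cite{Leung}. Equation \eqref{D} justifies their use in the present singular limit.

\textbf{Black-Hole Spectrum and Physical Regimes.}
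For $\mu=0$ the constant solution is an exact mode with $\gamma=0$, and we set it aside. For any other vacuum mode let $y=r^2$, $F={}_2F_1(-n,\frac32-\Delta-n;c;y)$ and $\tilde F=\ell F+2y\,\dd F/\dd y$. Then $rR_0'=r^\ell f_0^{-\gamma_0/2}(\tilde F+\gamma_0yF/f_0)$, so
\begin{equation}
\Omega=y^\ell(1-y)^{-\gamma_0-1}\sum_{j=0}^{2n+1}T_jy^j,\qquad
\sum_jT_jy^j\equiv y(\gamma_0F-\tilde F)^2-\tilde F^2 .
\end{equation}
For $\delta f=r^p$, Euler's beta integral shows that $\mathcal I$ equals the finite sum
\begin{equation}\label{S}
S_p=\frac{1}{2(-\gamma_0)_{n+1}}\sum_{j=0}^{2n+1}T_j\,
\frac{\Gamma(\ell+j+\frac{1+p}2)}{\Gamma(\ell+j+\frac{1+p}2-\gamma_0)} .
\end{equation}
The term $j=0$ is absent when $\ell=0$.

The function $g$ is $O(m^2)$ near $[r_0,1]$, so it contributes only through \eqref{w}. There the bound $|g|\lesssim m^2/r^4$ gives $\int_0^{r_0}g\,\Omega\,\dd r=(\gamma^2\delta_{\ell0}-\delta_{\ell1})J+O(m^2)$. Hence
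\begin{equation}\label{I}
\mathcal I=\begin{cases}
-2\Me S_{-1}+\dfrac{\gamma_0^2\delta_{\ell0}-\delta_{\ell1}}{\Gamma(n+1-\gamma_0)}\,J+O(m^2),&B>0,\\[3mm]
-\sigma S_{1/2}+O(m),&B=0.
\end{cases}
\end{equation}

By \eqref{D} and Rouch\'e's theorem, the zeros of $D$ in a bounded set converge to those of $D_0$, with multiplicity. At a simple zero, $D_0'=-(-1)^nn!\,\Gamma(c)/\Gamma(\frac32-\Delta-n)$. The BH mode is therefore
\begin{equation}\label{simple}
\gamma=\Delta+\ell+2n-\frac{(c)_n\,\Gamma(\frac32-\Delta-n)}{n!\,\Gamma(c)}\,\mathcal I+O(\eta^2).
\end{equation}
If $\gamma_0$ is real, this mode is exactly purely damped, because nonreal zeros come in conjugate pairs.

A zero is double when also $b=-n'$ is a nonpositive integer. This requires $\mu^2=9/4$ or $\mu^2=5/4$. In that case $D_0=\frac12\Gamma(c)(-1)^{n+n'}n!\,n'!\,(\gamma-\gamma_0)^2[1+O(\gamma-\gamma_0)]$, and $D=0$ becomes $(\gamma-\gamma_0)^2=X+O(\eta|\gamma-\gamma_0|+\eta^2)$. The two modes are
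\begin{equation}\label{double}
\gamma=\gamma_0\pm\sqrt X+O(\eta),\qquad X=\frac{2(-1)^{n'}(c)_n}{n!\,n'!\,\Gamma(c)}\,\mathcal I .
\end{equation}

The same expansion locates the onset of oscillations. Near $\mu^2=9/4$, the function $D_0$ is a positive analytic factor times $(\gamma-\ell-2n-\frac32)^2+\mu^2-\frac94$. Thus $D$ is locally convex in real $\gamma$. Its minimum lies within $O(\eta+|\mu^2-\frac94|)$ of $\ell+2n+\frac32$ and increases with $\mu^2$. The two real zeros merge and become complex when this minimum vanishes, that is, at
\begin{equation}\label{threshold}
\mu_*^2=\tfrac94+X\big|_{\Delta=3/2,\;n'=n}+O(\eta^2).
\end{equation}

For $\mu^2=0$ and $\mu^2=2$ the exponent $\Delta$ is an integer. The reciprocal gamma function multiplying $J$ then vanishes. So do all those in $S_{-1}$, except the one with $j=2n+1$ at $\Delta=0$, and there $T_{2n+1}\propto\Delta^2=0$. For $B>0$ all these modes therefore move only by $O(m^2)$. This agrees with the massless numerics of~\cite{HX}, and with the localization of the dual states at the cosmological horizon found in~\cite{HXdual}.

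\textbf{Massless Field: the Dipole Mode.}
The slowest nonconstant massless mode has $\ell=1$ and, for $B>0$, $\gamma=1+O(m^2)$. We can gain one more order for it. Evaluating \eqref{G} at $r_c$ gives the exact relation
\begin{equation}\label{exact}
\gamma=\frac1{r_c}+\frac{z}{1+z}\left(\kappa_c-\frac1{r_c}\right),\qquad z\equiv\frac{rG'}{G}\bigg|_{r_c}.
\end{equation}
Expanding $f$ near $r=1$, we find, up to $O(m^3)$,
\begin{equation}\label{rc}
\frac1{r_c}=1+\Me+\frac52\Me^2-\frac14q\rho^3,\qquad
\kappa_c-\frac1{r_c}=-3\Me-6\Me^2+\frac32q\rho^3 .
\end{equation}
It is therefore enough to know $z$ with error $O(m^2)$.

In the Frobenius recursion at $r_c$, the $j$th Taylor coefficient of $G$ is multiplied by $j(\gamma-j\kappa_c)$. The steps $j\ge2$ are nonsingular. They express $G$ linearly through $G(r_c)$ and $G'(r_c)$, analytically in $\gamma$ and $\delta f$. In the vacuum at $\gamma=1$ the step $j=1$ is empty, so these two numbers parametrize all solutions. The map from them to the Cauchy data at $r_0$ is thus invertible in the vacuum, and remains so nearby. Those Cauchy data differ from the vacuum ones by $O(m)$, and the vacuum mode is $G=r/(1+r)$. Hence, after normalization,
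\[
G=\frac{r}{1+r}(1+\chi),
\]
with $\chi=O(m)$ analytic on a fixed complex neighborhood of $[r_0,1]$.

Substitution in \eqref{G} gives
\begin{equation}\label{chi}
(r^4\chi')'=-\frac{r}{1-r}\left[\left(\frac{r^2\delta f}{(1+r)^2}\right)'+O(m^2)\right]
=\frac{2\Me\,r}{(1+r)^3}+O(m^2).
\end{equation}
The last remainder is analytic at $r=1$, so the maximum principle bounds it there as well.

For this mode $R_0=r/\sqrt{f_0}$, $u_0=1$ and $\Omega=-r^2/f_0^2$. Equation \eqref{w} gives $w=J-\Me r^2/f_0+O(m^2)$ at $r_0$. From $G'/G=(u-\gamma r)/(rf)$ we then get, at $r_0$,
\begin{equation}
r^4\chi'=w-\frac{r^3(1-r)\,\delta f}{f_0^2}+O(m^2)=J+\frac{\Me\,r^2}{(1+r)^2}+O(m^2).
\end{equation}
By \eqref{chi}, the last expression stays valid up to $r_c$. Thus $z=\frac12+\frac12\Me+J+O(m^2)$. Inserting this and \eqref{rc} in \eqref{exact} yields
\begin{equation}\label{dipole}
\gamma=1-\frac16\Me^2+\frac14q\rho^3-\frac43\Me J+O(m^3).
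\end{equation}

\textbf{Absence of Other Slowly Damped Modes.}
So far $\ell$ and $\omega$ have been bounded. We now prove that, for any $\gamma_{\max}$, the quantity $|\omega|+\ell$ is uniformly bounded on the QNMs with $\Re\gamma\le\gamma_{\max}$ when $m$ is small.

There are no modes with $\Re\gamma<0$. Such a mode would decay at both horizons, and integrating \eqref{radial} against $\bar R$ would give $\gamma^2\le0$. Suppose then that there is a sequence of QNMs with $m\to0$, $0\le\Re\gamma\le\gamma_{\max}$ and $|\omega|+\ell\to\infty$. By conjugation we may take $\Re\omega\ge0$. Along a subsequence one of three cases occurs:
\[
\text{(i) }\ \frac{|\omega|}{\ell+1}\to0;\qquad
\text{(ii) }\ |\omega|\gtrsim\ell+1,\ \ \frac{m|\omega|}{\ell+1}\to0;\qquad
\text{(iii) }\ m|\omega|\gtrsim\ell+1 .
\]
We derive a contradiction in each. All constants in this section are independent of $\ell$ and $\omega$.

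\emph{Shape of the potential.} The function $U=rR$ obeys $U_{xx}=(V-\omega^2)U$, where $V=V_1+V_2$ and
\begin{equation}
V_1=f\,\frac{Lr+2m}{r^3},\qquad V_2=f\Bigl(\mu^2-2-\frac{h'}{r}\Bigr),\qquad
|V_2|\lesssim v\equiv f\Bigl(1+\sqrt{m/r^3}\Bigr).
\end{equation}
Differentiation gives
\begin{equation}
\frac{\dd V_1}{\dd x}=-\frac{E}{r}V_1,\qquad E=2-\frac{6m}{r}+\frac{2mf}{Lr+2m}+rh'-2h .
\end{equation}
On $[r_h,4m]$ we have $\frac14\le mE'\lesssim1$ and $E(r_h)=-1+O(m)$. On $[4m,r_c]$ we have $\frac13\le E\lesssim1$. So $V_1$ has a single maximum, at a radius $r_p<4m$ with $f(r_p)\asymp1$. We place $x=0$ there and define $s=|x|/r$ and $\psi=\min(1,x^2/m^2)$. Then, for some $k>0$,
\begin{equation}\label{shape}
-x\frac{\dd V_1}{\dd x}\asymp\min(s,s^2)\,V_1,\qquad \psi\asymp\min(1,s^2),\qquad f\lesssim e^{-ks}.
\end{equation}
Indeed, for $|x|\le m$ we have $r\asymp m$ and $|E|\asymp s$, while for $|x|\ge m$ we have $s\gtrsim1$ and $|E|\asymp1$. The last bound follows from $\dd\ln f/\dd x=f'$ on $r<r_p$ and on $r>\frac12$, since $s$ is bounded in between.

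\emph{Behavior at large $\ell$.} Consider either horizon, and suppose that $\ell\to\infty$ and $|\gamma|r=o(\ell)$ there. Define $\xi$ by $\dd\xi=|\dd r|/(r\sqrt f)$, with $\xi=0$ at that horizon. Both $r$ and $G$ are even analytic functions of $\xi$ on a disc $|\xi|\le\xi_0$ whose radius is independent of $m$. We claim that
\begin{equation}\label{wall}
G_\xi/G=\ell\,[1+o(1)]\qquad\text{at }\xi=\xi_0 .
\end{equation}

For $\xi_0/3\le|\xi|\le\xi_0$, Eq.~\eqref{G} reads $G_{\xi\xi}=\ell^2[1+o(1)]G+o(\ell)G_\xi$. Hence $Z=(G_\xi-\ell G)/(G_\xi+\ell G)$ satisfies
\begin{equation}\label{Z}
Z_\xi=-2\ell Z+o(\ell)\qquad\text{while }|Z|\le2 .
\end{equation}
Let $\xi_*$ maximize $|G|$ on the circle $|\xi|=\xi_0/2$. Since $G$ is even, we may take $\Re\xi_*\ge0$. At such a maximum $\xi G_\xi/G$ is real and nonnegative, as in Jack's lemma~\cite{Jack}. Therefore $|Z(\xi_*)|\le1$. The segment from $\xi_*$ to $\xi_0$ stays in $|\xi|\ge\xi_0/\sqrt5$ and makes an angle of at most $\pi/6$ with the positive real axis. Integrating \eqref{Z} along it gives $Z(\xi_0)=o(1)$, which is \eqref{wall}.

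At the event horizon, \eqref{Z} continues to hold along the real axis up to $r_p$. In cases (i) and (ii) this gives
\begin{equation}\label{phase}
\arg(U_x/U)\to0\qquad\text{at }x=0,
\end{equation}
provided $\ell\to\infty$. If $\ell$ stays bounded in case (ii), then $m\gamma\to0$. After normalization $U\to\zeta P_\ell(\zeta-1)$, and \eqref{phase} again holds.

\emph{Case (i).} Here $\ell\to\infty$ and \eqref{wall} applies at both horizons. So $\Re(\bar UU_x)$ is positive at $r_p$, and negative at the point $\xi=\xi_0$ near $r_c$. Between these points $f\asymp1$, and thus $\Re(V-\omega^2)>0$. But then $\partial_x\Re(\bar UU_x)=|U_x|^2+\Re(V-\omega^2)|U|^2>0$, a contradiction.

\emph{Cases (ii) and (iii).} Now $|\omega|\to\infty$. We use complex scaling, which was applied to BH resonances in~\cite{SBZ}. Let $\tau=1+i\theta$ with a small fixed $\theta>0$, and put $\Psi(x)=U(\tau x)$.

This continuation exists. On the disc of radius $r/4$ about any $r\in[r_h,r_c]$ we have $|f|\lesssim1$ and $|f'|\lesssim1/r$. The solution of $\dd r/\dd x=f$ therefore extends to a disc of radius $\asymp r$ about each real $x$, with $|r|$ and $|f|$ changing by bounded factors. For large $s$ the same holds on the whole vertical line through $x$, because $r$ is analytic in $e^{2\kappa_hx}$ or $e^{-2\kappa_cx}$. Since $\Im(\omega\tau)>0$ eventually, $\Psi$ decays exponentially at both ends.

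Multiply $-\tau^{-2}\Psi_{xx}+(V(\tau x)-\omega^2)\Psi=0$ by $(1+i\theta\epsilon\psi)\bar\Psi$, where $0<\epsilon\le\frac14$. Integrate by parts over $x>0$ in case (ii), and over the whole line in case (iii). Then take $-\theta^{-1}\Im$. The coefficient of $|\Psi_x|^2$ is at least $\frac32$. The cross term is bounded by $\frac12|\Psi_x|^2+\frac12\epsilon^2\psi_x^2|\Psi|^2$. The only boundary term occurs in case (ii). On the right side it equals $\theta^{-1}|\Psi|^2\Im(\tau^{-1}U_x/U)$ at $x=0$, which is negative by \eqref{phase}. Hence
\begin{equation}\label{ineq}
\int\bigl(|\Psi_x|^2+\mathcal P|\Psi|^2\bigr)\dd x\le0,\qquad
\mathcal P=-\frac1\theta\Im\bigl[(1+i\theta\epsilon\psi)(V(\tau x)-\omega^2)\bigr]-\frac{\epsilon^2}{2}\psi_x^2 .
\end{equation}

We bound $\mathcal P$ from below, choosing first $\epsilon$ and then $\theta$ small. The term $\omega^2$ contributes at least $\frac12\epsilon\psi|\omega|^2-2\gamma_{\max}|\omega|/\theta$.

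Where $s\le\theta^{-1/2}$, Cauchy's estimates give
\[
V_1(\tau x)=V_1+i\theta x\frac{\dd V_1}{\dd x}+O(\theta^2s^2V_1),\qquad V_2(\tau x)=V_2+O(\theta sv).
\]
In this region $\theta s^2\le\theta^{1/2}\min(s,s^2)$. By \eqref{shape}, $V_1$ therefore contributes at least $2k_0\psi V_1$, with $k_0>0$ independent of small $\epsilon$ and $\theta$. The contribution of $V_2$ is bounded by a multiple of $(s+\psi)v\lesssim1+\sqrt{\psi V_1}$, so it is at least $-k_0\psi V_1-O(1)$. Finally, $\psi_x$ is supported in $|x|\le m$, where $V_1\gtrsim m^{-2}$. Thus $\frac12\epsilon^2\psi_x^2\le k_0\psi V_1$ for small $\epsilon$.

Where $s\ge\theta^{-1/2}$, we have $\psi=1$ and $|V(\tau x)|\lesssim(\ell+1)^2r^{-2}e^{-ks}$. At the cosmological end $(\ell+1)/r\lesssim|\omega|$ in both cases. The same is true at the BH end in case (iii), the only case that includes that end. The potential therefore contributes $O(\theta^{-1}e^{-k/\sqrt\theta}|\omega|^2)$, which is below $\frac14\epsilon|\omega|^2$ for small $\theta$.

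Altogether $\mathcal P\ge\frac14\epsilon\psi|\omega|^2-O(|\omega|)$, and \eqref{ineq} implies
\begin{equation}\label{upper}
\int\bigl(|\Psi_x|^2+\psi|\omega|^2|\Psi|^2\bigr)\dd x\lesssim|\omega|\int|\Psi|^2\dd x .
\end{equation}
Define $x_1>0$ by $x_1^{-2}=\min(|\omega|^2,|\omega|/m)$. Then $\psi|\omega|^2\ge x_1^{-2}$ for $|x|\ge x_1$. Comparing $\Psi(x)$ with $\Psi(x\pm x_1)$ gives
\[
\int|\Psi|^2\dd x\le3\int_{|x|\ge x_1}|\Psi|^2\dd x+2x_1^2\int|\Psi_x|^2\dd x .
\]
The left side of \eqref{upper} is thus at least $\frac13x_1^{-2}\int|\Psi|^2\dd x$. This forces $\min(|\omega|,1/m)\lesssim1$, a contradiction, and completes the proof.

\textbf{Spectrum in Terms of the Couplings and the Hair.}
We now restore $H$. In terms of the parameters \eqref{params}, for $B>0$,
\begin{equation}
H^2=\frac{\sqrt B-A}{2\alpha},\qquad \Me=m+\frac{C}{\sqrt B},\qquad
J=\frac{2\Gamma(\frac13)\Gamma(\frac16)}{5\sqrt\pi}\,\frac{C(\alpha C)^{2/3}}{B^{7/6}} .
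\end{equation}
The preceding sections establish the following result.

\emph{Fix any couplings in the de Sitter domain, any $\mu\ge0$, and any $\gamma_{\max}$ that is not a vacuum damping rate. For all sufficiently small BHs in the range \eqref{limit}, the QNMs of all multipoles with $\Im\omega>-\gamma_{\max}$ correspond one to one, with multiplicity, to the vacuum modes in that half-plane. Apart from the constant massless mode, they are $\omega=-iH\gamma$, with $\gamma$ given by \eqref{simple} or \eqref{double}. In these formulas $\mu$, $\Me$, $J$ and $\sigma$ stand for $\mu/H$, $H\Me$, $H^3J$ and $\sigma/\sqrt H$.}

For $n=0$ we have $T_0=-\ell^2$ and $T_1=\Delta^2$, so $S_{-1}=\ell!/[2\Gamma(-\Delta)]$. For $B>0$ the simple modes with $n=0$ are therefore
\begin{equation}\label{fund}
\omega=-iH\left\{\Delta+\ell+\frac{\ell!\,\Gamma(\frac32-\Delta)}{\Gamma(\ell+\frac32)\Gamma(-\Delta)}
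\Bigl[H\Me+(\Delta\,\delta_{\ell0}+\delta_{\ell1})H^3J\Bigr]+O(m^2)\right\}.
\end{equation}
For $\mu>0$ and $\mu\neq3H/2$, the least damped mode of the entire spectrum is \eqref{fund} with $\ell=0$ and $\Delta=\Delta_-$. By \eqref{threshold}, it starts to oscillate at
\begin{equation}
\frac{\mu_*^2}{H^2}=\frac94-\frac3\pi\Bigl(H\Me+\frac32H^3J\Bigr)+O(m^2).
\end{equation}
For $\mu=0$, the least damped nonconstant mode is \eqref{dipole}:
\begin{equation}\label{gap}
\omega=-iH\left[1-\frac{H^2\Me^2}{6}+\frac{2\alpha H^4C^2}{B^{3/2}}-\frac43H^4\Me J+O(m^3)\right].
\end{equation}

On the boundary $B=0$ the least damped modes are instead
\begin{align}
\omega&=-iH\Delta_-\left[1-\frac{\Gamma(\frac74)\Gamma(\frac32-\Delta_-)}{\Gamma(\frac74-\Delta_-)}\,\frac{\sigma}{\sqrt{\pi H}}+O(m)\right],&&0<\mu\ne\tfrac32H,\\
\omega&=-iH\left[1+\frac{\sigma}{4\sqrt H}+O(m)\right],&&\mu=0,
\end{align}
where $\sigma=\operatorname{sgn}(\alpha)\sqrt{2C/\alpha}$.

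\textbf{Discussion and Conclusions.}
The spectrum of~\cite{Malik} is the zeroth-order term of these formulas. For $C=0$ the metric is Schwarzschild--de Sitter, and the one-to-one correspondence is a case of Hintz's theorem~\cite{Hintz}. For $C\ne0$ and $B>0$, the linear term in \eqref{fund} is that of a hairless BH of mass $\Me$. The hair first shows itself through $J\propto C|C|^{2/3}$. The frequencies of a generic massive field are thus not twice differentiable in $(M,Q)$ at the vacuum, and an ordinary power series in $(M,Q)$ would miss the leading hair effect.

Equation \eqref{gap} can be compared with a published value. For $(M,Q,\alpha,\beta,\lambda,c_1)=(1,0,1,1,0.2,2)$, the time-domain result of~\cite{Skvortsova} is $-0.0525948\,i$, while the vacuum value is $-0.052624\,i$. Substitution in \eqref{gap} gives $-0.052594\,i$. This comparison tests the $\Me^2$ term only, since the other two corrections are much smaller at these parameters.

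The spectral gap is at most $\frac32H+o(1)$, whereas $\kappa_h\simeq1/(4m)$. Hod's bound $-\Im\omega\le\kappa_h/2$ on the least damped mode~\cite{Hod} therefore holds, as anticipated in~\cite{Malik}. The BHs in the range \eqref{limit} have no inner horizon, so the strong cosmic censorship criterion of~\cite{Cardoso} does not arise for them.

Our results concern a test scalar at fixed couplings and do not address the stability of the Proca background. We also make no claim about the different limit $H\to0$ at fixed BH parameters. There the potential can have two peaks~\cite{KOS}, and the argument excluding additional modes does not apply.

\end{document}
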